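\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Symmetries of spatial graphs up to concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikkuni and Taniyama determined the Simon invariants of symmetric spatial embeddings of $K_5$ and $K_{3,3}$. Part of their argument rests on the rigidity of symmetries of spatial graphs, a consequence of deep $3$-manifold topology, and they asked for an elementary proof. We show that rigidity survives when ambient isotopy is replaced by concordance. If an embedding of a $3$-connected graph has a symmetry of prime power order up to concordance, then it has the same Wu invariant as an embedding on which this symmetry is an isometry of the $3$-sphere. Moreover every $p$-group of symmetries up to concordance embeds in $O(4)$. The proofs apply Smith theory to a pro-$p$ completion and use no geometrization.
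\end{abstract}

\maketitle

\section{Introduction}

All maps in this paper are piecewise smooth. Let $G$ be a finite simple graph and $f\colon G\to\Sp^3$ a spatial embedding. We write $-f$ for the mirror image of $f$. Let $s=(\sigma,\ep)$ be an element of ${\rm Aut}(G)\times\{\pm1\}$. We call $f$ {\it $s$-symmetric} if $f\circ\sigma$ is ambient isotopic to $\ep f$, and {\it linearly $s$-symmetric} if $f\circ\sigma=\varphi\circ f$ for some $\varphi\in O(4)$ of finite order with $\det\varphi=\ep$.

Two embeddings are {\it homologous} \cite{T94} exactly when they are related by Delta moves and ambient isotopies \cite{MT}. Homology classes are classified by the Wu invariant \cite{T95}, which is the linking number for a $2$-component link and the Simon invariant ${\mathcal L}$ for $K_5$ and $K_{3,3}$. Symmetry restricts the homology class. For links this was found by Kirk--Livingston \cite{KL} and Kidwell \cite{Kid}. For the two Kuratowski graphs, Nikkuni and Taniyama obtained the following complete list.

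\begin{Theorem}\label{NT}{\rm (\cite{NT})}
Let $\sigma$ be an automorphism of $K_5$ or $K_{3,3}$. The Simon invariants of the embeddings which are $(\sigma,\ep)$-symmetric for some $\ep$ are

\noindent{\rm (1)} $\pm1$, if a power of $\sigma$ is a transposition;

\noindent{\rm (2)} the integers congruent to $\pm1$ modulo $6$, if $\sigma$ is a $3$-cycle;

\noindent{\rm (3)} all odd integers, otherwise.
\end{Theorem}

The restriction in (1) depends on a theorem of Soma \cite[Theorem 4.1]{NT}, which makes a symmetry periodic without changing the homology class. An elementary proof of (1) is posed as an open problem at the end of \cite{NT}. Soma's theorem is a relative of the following rigidity theorem of Flapan, on which much of the subject is built.

\begin{Theorem}\label{Flapan}{\rm (\cite{F})}
If a $3$-connected graph has an $s$-symmetric embedding, then it has an embedding on which $s$ is induced by a periodic homeomorphism of $\Sp^3$.
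\end{Theorem}

In the same spirit, Flapan, Naimi, Pommersheim and Tamvakis showed that the orientation-preserving symmetries of a $3$-connected spatial graph form a group which embeds in $SO(4)$ \cite{FNPT}. These results come from decomposing the exterior into geometric pieces.

There is a natural relation between ambient isotopy and homology. Two embeddings are {\it concordant} if they are joined by a proper locally flat embedding $G\times[0,1]\to\Sp^3\times[0,1]$; this is called cobordism in \cite{T94}. We say that $f$ is {\it $s$-symmetric up to concordance} if $f\circ\sigma$ is concordant to $\ep f$. The elements $s$ with this property form a group ${\rm CS}(f)$. Such a symmetry provides no homeomorphism of the exterior, so geometric decompositions are not available.

\begin{Question}\label{question}
Are symmetries up to concordance subject to the same restrictions as symmetries?
\end{Question}

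For knots, a question of this kind is Gordon's problem on whether the classes of order two in the concordance group are represented by negative amphicheiral knots \cite[Problem 1.94]{Kir}. Our main result answers Question \ref{question} for symmetries of prime power order, at the level of homology classes, for all $3$-connected graphs.

\begin{Theorem}\label{main}
Let $G$ be a $3$-connected graph, and let $s\in{\rm Aut}(G)\times\{\pm1\}$ have prime power order. Then every embedding of $G$ which is $s$-symmetric up to concordance is homologous to a linearly $s$-symmetric embedding.
\end{Theorem}

Thus linear symmetry, symmetry, and symmetry up to concordance allow exactly the same Wu invariants. For achirality no assumption on the order is needed.

\begin{Corollary}\label{achiral}
Let $f$ be an embedding of a $3$-connected graph. If $f$ is concordant to its mirror image after some relabeling of the vertices, then $f$ is homologous to an embedding whose image is invariant under an orientation-reversing isometry of $\Sp^3$.
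\end{Corollary}

Our second result concerns the whole group ${\rm CS}(f)$.

\begin{Theorem}\label{groups}
Let $f$ be an embedding of a $3$-connected graph and $p$ a prime. Then every $p$-subgroup of ${\rm CS}(f)$ has a faithful representation in $O(4)$ in which $(\sigma,\ep)$ has determinant $\ep$.
\end{Theorem}

Neither theorem follows from the invariance of the Wu invariant. For example, if $f$ is any embedding of $K_5$, then $f\circ(1\ 2)$ is homologous to $-f$. By the next corollary they are never concordant unless ${\mathcal L}(f)=\pm1$. See also Remark \ref{last} (1).

\begin{Corollary}\label{Simon}
Theorem \ref{NT} remains true for embeddings which are $(\sigma,\ep)$-symmetric up to concordance.
\end{Corollary}

Our proof of this corollary uses neither geometrization nor Soma's theorem. In that sense it solves the problem posed in \cite{NT}.

The method is as follows. A concordance preserves the pro-$p$ completion of the fundamental group of the exterior, which is a free pro-$p$ group \cite{St}. We show that, for a $3$-connected graph, this forces ${\rm CS}(f)$ to act on the boundary of a regular neighborhood. The structure theorem for virtually free pro-$p$ groups \cite{Sch,HZ} then supplies a graph with a group action which takes the place of the exterior, and Smith theory applies. The idea that fixed point sets can be recovered after $p$-completion is familiar from the Sullivan conjecture \cite{Lan}, although we do not use that result.

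Section 2 expresses homology classes in terms of the boundary surface. Section 3 constructs the action on this surface, and Section 4 the substitute for the exterior. The results stated above are proved in Section 5.

\section{Lagrangians of spatial graphs}

Let $G$ be a connected graph. Let $V$ be an oriented handlebody with spine $G$, made of one ball for each vertex and one $1$-handle for each edge, and put $\Sigma=\partial V$. The meridians of the edges cut $\Sigma$ into planar surfaces $\Sigma_v$, one for each vertex $v$. We extend each spatial embedding $f$ to an orientation-preserving embedding of $V$, and denote its exterior by $X_f$.

Put $Z=H_1(G)$, and let $M$ be the kernel of $H_1(\Sigma)\to Z$. The intersection pairing identifies $M$ with the dual of $Z$. The meridian of an oriented edge $e$ corresponds to the function $e^*$ which gives the coefficient of $e$ in a cycle. A {\it Lagrangian} is a complement of $M$ in $H_1(\Sigma)$ on which the intersection pairing vanishes. We also allow coefficients in the $p$-adic integers $\Z_p$. By Alexander duality, the kernel $\Lambda_f$ of $H_1(\Sigma)\to H_1(X_f)$ is a Lagrangian.

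Let $\Lambda,\Lambda'$ be Lagrangians, and let $\lambda\colon Z\to\Lambda$ and $\lambda'\colon Z\to\Lambda'$ be the inverses of the projections. Their {\it difference} is the bilinear form
\[
\theta(x,y)=(\lambda x-\lambda'x)\cdot\lambda'y\qquad(x,y\in Z).
\]
It is symmetric, and it vanishes only if $\Lambda=\Lambda'$. A crossing change between edges $e$ and $e'$ changes $\Lambda_f$ by $\pm(e^*\otimes e'^*+e'^*\otimes e^*)$. A full twist of the handle of $e$ changes it by $\pm e^*\otimes e^*$.

\begin{Lemma}\label{homologous}
If $\Lambda_f=\Lambda_g$, then $f$ and $g$ are homologous.
\end{Lemma}

\begin{proof}
After an isotopy, $f$ and $g$ agree on a ball neighborhood of a spanning tree. The remaining edges form two string links in the complementary ball. Up to sign, their linking numbers differ by values of $\theta$, so they are equal. String links with the same linking numbers are related by Delta moves \cite{NS}.
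\end{proof}

By an {\it action} of a finite group $H$ on $V$ we mean a faithful, locally linear action for which $V$ is an invariant regular neighborhood of $G$. We subdivide $G$ so that no edge is inverted, and write $\ep\colon H\to\{\pm1\}$ for the orientation character. A point is {\it singular} if its stabilizer is nontrivial. An embedding of $V$ is {\it linear} if it is equivariant for some orthogonal action of $H$ on $\Sp^3$.

The difference of two $H$-invariant Lagrangians satisfies
\begin{equation}\label{inv}
\theta(hx,hy)=\ep(h)\,\theta(x,y).
\end{equation}
For a symmetric form $\beta$ on $Z$ we put $N\beta(x,y)=\sum_{h\in H}\ep(h)\beta(hx,hy)$.

\begin{Lemma}\label{moves}
Let $g$ be a linear embedding. Let ${\mathcal E}$ be a set of edges whose interiors are mapped into one component of the nonsingular part of $\Sp^3$. If $\beta$ is the pullback of an integral symmetric form under the projection $Z\to\Z^{\mathcal E}$, then there is a linear embedding whose Lagrangian differs from $\Lambda_g$ by $N\beta$.
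\end{Lemma}

\begin{proof}
The form $\beta$ is an integral combination of the forms $e^*\otimes e^*$ and $e^*\otimes e'^*+e'^*\otimes e^*$ with $e,e'\in{\mathcal E}$. Realize each term by a twist, or by a finger move along a generic arc in the nonsingular part, and perform all translates of this move at the same time.
\end{proof}

If the singular edges form a forest and ${\mathcal E}$ consists of all other edges, then $Z$ is a direct summand of $\Z^{\mathcal E}$. In this case every integral symmetric form is a pullback.

\section{Concordance symmetries and mapping classes}

In this section $G$ is $3$-connected. For a vertex $v$, let $Z_v$ be the group of integral combinations of the edges at $v$ with coefficient sum zero. Restriction of cycles gives a map $Z\to Z_v$, which is onto because $G-v$ is connected. We have $Z_v=H_1(\Sigma_v,\partial\Sigma_v)$, and its dual $M_v=H_1(\Sigma_v)$ is a direct summand of $M$.

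The case $d=2$ of the next lemma is close to known calculations for two-point configuration spaces of graphs; compare \cite{KP}.

\begin{Lemma}\label{tensor}
For each vertex $v$ let $\omega_v$ be an integral $d$-linear form on $Z_v$. Suppose that the pullbacks of these forms to $Z$ have sum zero.

\noindent{\rm (1)} If $d=2$ and all $\omega_v$ are symmetric, then $\omega_v=\sum_{e\ni v}c_{v,e}\,e^*\otimes e^*$, where the $c_{v,e}$ are integers and $c_{v,e}+c_{w,e}=0$ for each edge $e=vw$.

\noindent{\rm (2)} If $d\ge3$, then all $\omega_v$ are symmetric.
\end{Lemma}

\begin{proof}
First let $d=2$, and let $a,b,c,e$ be distinct edges at $v$. Call the pairing $ab|ce$ {\it realized} if there are two cycles meeting only at $v$, one through $a,b$ and the other through $c,e$. Evaluating the sum on these cycles gives $\omega_v(a-b,c-e)=0$. Since $G-v$ is $2$-connected, Menger's theorem shows that at least two of the three pairings of $a,b,c,e$ are realized.

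(1) For a symmetric form we have
\[
\omega_v(a-b,c-e)+\omega_v(a-c,e-b)+\omega_v(a-e,b-c)=0,
\]
so all three terms vanish. Hence $c_{v,a}=\omega_v(a-b,a-c)$ does not depend on $b$ and $c$, and $\omega_v$ has the stated form. For an edge $e=vw$ there are two cycles which meet exactly in $e$. Evaluating on them gives $c_{v,e}+c_{w,e}=0$.

(2) Suppose first that $d=2$ and that all $\omega_v$ are skew. The numbers $\omega_v(a,b,c)=\omega_v(a-b,a-c)$ are alternating in $a,b,c$ and determine $\omega_v$. If $ab|ce$ is realized, then $\omega_v(a,b,c)=\omega_v(a,b,e)$ and $\omega_v(c,e,a)=\omega_v(c,e,b)$. Since two pairings are realized, the four triples in $\{a,b,c,e\}$ give the same absolute value. Hence $|\omega_v(a,b,c)|$ depends only on $v$.

Any two vertices are the branch points of a theta subgraph. On two cycles of this subgraph, a skew form at any other vertex vanishes. So $|\omega_v(a,b,c)|$ does not depend on $v$ either. In particular, if one $\omega_v$ is zero, then all are.

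Now let $d\geq3$. Substitute cycles for all but two of the arguments, and skew-symmetrize in the remaining two. If one of the substituted cycles misses a vertex, the resulting form is zero at that vertex, and hence at all vertices. Chordless cycles generate $Z$, and none of them passes through every vertex. Therefore each $\omega_v$ is symmetric in every pair of arguments.
\end{proof}

Fix an embedding $f$ and a prime $p$. A hat will denote pro-$p$ completion. We use Stallings' theorem \cite{St}: a homomorphism of finitely generated groups which is bijective on $H_1(\,\cdot\,;\F_p)$ and onto on $H_2(\,\cdot\,;\F_p)$ induces an isomorphism of pro-$p$ completions. Since $H_2(X_f)=0$, the group $F=\hat\pi_1(X_f)$ is a free pro-$p$ group. Its abelianization is $M\otimes\Z_p$, and it is generated by meridians. Let
\[
\rho\colon\hat\pi_1(\Sigma)\longrightarrow F
\]
be the natural surjection.

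Let ${\mathcal S}$ be the group of isotopy classes of homeomorphisms of $\Sigma$ which permute the surfaces $\Sigma_v$ and preserve $\ker\rho$. They may reverse the orientation. There is an evident homomorphism ${\mathcal S}\to{\rm Aut}(G)\times\{\pm1\}$.

\begin{Proposition}\label{finite}
This homomorphism is injective, and its image contains ${\rm CS}(f)$.
\end{Proposition}

\begin{proof}
Let $(\sigma,\ep)\in{\rm CS}(f)$. A regular neighborhood of a concordance from $f$ to $\ep f\circ\sigma$ is an embedding of $V\times[0,1]$. By uniqueness of regular neighborhoods, we may assume that its ends are $f$ and $\ep f\circ h$. Here $h$ is a homeomorphism of $V$ which respects the handles, induces $\sigma$, and has orientation sign $\ep$. The exteriors of both ends include into the exterior of the concordance by homology equivalences. By Stallings' theorem, $\rho$ and $\rho\circ h_*$ have the same kernel. So $(\sigma,\ep)$ lies in the image.

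Now let $h$ represent an element of the kernel. We may assume that $h$ is the identity on every meridian. Choose a base point on each meridian, and consider the paths $\gamma$ in the surfaces $\Sigma_v$ which join base points. If all loops $h(\gamma)\gamma^{-1}$ are trivial in the free groups $\pi_1(\Sigma_v)$, then $h$ is isotopic to the identity. Otherwise there is a largest $k\geq1$ such that they all lie in the $k$th terms of the lower central series. Then $\gamma\mapsto h(\gamma)\gamma^{-1}$ is additive modulo the next term, and it vanishes on boundary loops. It therefore defines homomorphisms
\[
\omega_v\colon Z_v\longrightarrow{\rm Lie}_k(M_v)\subset M_v^{\otimes k},
\]
not all zero, where ${\rm Lie}_k$ is the degree $k$ part of the free Lie algebra. We regard $\omega_v$ as a $(k+1)$-linear form on $Z_v$.

Let $F_j$ denote the closed lower central series of $F$. For a loop $y$ in $\Sigma$, the element $\rho(h(y)y^{-1})$ lies in $F_k$. Its class in $F_k/F_{k+1}={\rm Lie}_k(M)\otimes\Z_p$ is $\sum_v\omega_v(\bar y)$, where $\bar y$ is the class of $y$ in $Z$. Since $h$ preserves $\ker\rho$, it induces an automorphism of $F$. Meridians have $\bar y=0$ and generate $F$, so this automorphism is the identity modulo $F_{k+1}$. Hence $\sum_v\omega_v=0$.

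If $k=1$, the forms $\omega_v$ are symmetric, because $h|_{\Sigma_v}$ is a product of Dehn twists. By Lemma \ref{tensor} (1), they can be removed by inserting opposite twists on the two sides of each meridian. This does not change the isotopy class of $h$, so we may assume $k\ge2$. Then all $\omega_v$ are symmetric by Lemma \ref{tensor} (2). But ${\rm Lie}_k$ contains no nonzero symmetric tensor for $k\ge2$. This contradicts the choice of $k$.
\end{proof}

Thus ${\rm CS}(f)$ is a finite group of mapping classes of $\Sigma$. By Nielsen realization \cite{Ker}, it acts on $\Sigma$ by isometries of a hyperbolic metric, and we may take the meridians to be geodesics. We extend the action by coning, first over the meridian disks and then over the vertex balls. This gives an action of ${\rm CS}(f)$ on $V$ which preserves $\ker\rho$, and in which $(\sigma,\ep)$ induces $\sigma$ on $G$ and has orientation sign $\ep$.

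\section{Dual graphs}

Let a finite $p$-group $H$ act on $V$. Triangulate $\Sigma$ invariantly, so that the stabilizer of each simplex fixes it pointwise. Let $\Pi$ be the orbifold fundamental group of $\Sigma/H$, that is, the group of all lifts of elements of $H$ to the universal cover $\widetilde\Sigma$.

Let $\Gamma$ be a finite connected graph. A {\it pro-$p$ path} in $\Gamma$ is a limit of paths with fixed endpoints, in the pro-$p$ topology of the fundamental groupoid. A {\it pro-$p$ map} $\kappa\colon\Sigma\to\Gamma$ sends vertices to vertices and edges to pro-$p$ paths, in such a way that the boundary of each triangle goes to a trivial loop. It induces a homomorphism $\pi_1(\Sigma)\to\hat\pi_1(\Gamma)$, and a chain map with coefficients in $\Z_p$ which is zero on triangles. A free pro-$p$ group has no second cohomology, so cup products of classes pulled back from $H^1(\Gamma;\Z_p)$ vanish.

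A {\it dual graph} for the action consists of a finite connected graph $\Gamma$, on which $H$ acts without inversions, and an equivariant pro-$p$ map $\kappa\colon\Sigma\to\Gamma$ with the following properties.
\begin{enumerate}
\item For each subgroup $K$, the map $\kappa$ carries the fixed set $\Sigma^K$ into $\Gamma^K$.
\item The map $\kappa_*\colon M\otimes\Z_p\to H_1(\Gamma;\Z_p)$ is an isomorphism.
\end{enumerate}
By the remark on cup products, the kernel $\Lambda_\kappa$ of $H_1(\Sigma;\Z_p)\to H_1(\Gamma;\Z_p)$ is an invariant Lagrangian. Let $E$ be the pro-$p$ fundamental group of the graph of groups $\Gamma/H$. It is an extension of $H$ by $\hat\pi_1(\Gamma)$, and $\kappa$ induces a homomorphism $\Pi\to E$ with dense image.

\begin{Proposition}\label{dual}
Let $f$ be an embedding of a $3$-connected graph, and let a $p$-subgroup $H$ of ${\rm CS}(f)$ act on $V$ as in Section 3. Then there is a dual graph with $\Lambda_\kappa=\Lambda_f\otimes\Z_p$.
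\end{Proposition}

\begin{proof}
The group $\hat\Pi$ is an extension of $H$ by $\hat\pi_1(\Sigma)$, and $\ker\rho$ is normal in it. The quotient $E=\hat\Pi/\ker\rho$ contains the free pro-$p$ group $F$ as an open subgroup. By Herfort--Zalesskii \cite{HZ}, a finitely generated pro-$p$ group with an open free subgroup is the fundamental pro-$p$ group of a finite graph of finite $p$-groups. (When the index is $p$, this is due to Scheiderer \cite{Sch}.) So $E$ acts on a pro-$p$ tree $T$ with finite stabilizers and finite quotient. The fixed set of a finite subgroup of $E$ is nonempty and connected \cite[\S3]{RZ}. The group $F$ acts freely, so $\Gamma=T/F$ is a finite graph with an action of $H$, and $T$ is its universal pro-$p$ cover.

Choose a $\Pi$-equivariant map from the vertices of $\widetilde\Sigma$ to the vertices of $T$. This is possible because vertex stabilizers in $\Pi$ are finite. A pair of vertices of $T$ determines a pro-$p$ path in $\Gamma$, so we obtain an equivariant pro-$p$ map $\kappa$ which induces $\rho$. The ends of an edge of $\widetilde\Sigma$ go into the connected fixed set of its stabilizer. This gives property (1). Property (2) and the value of $\Lambda_\kappa$ follow from the definition of $\rho$.
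\end{proof}

Given any dual graph, choose an ordinary equivariant map from the $1$-skeleton $\Sigma^{(1)}$ to $\Gamma$ which agrees with $\kappa$ on vertices and induces the same chain map modulo $p$. Let $Y$ be the double mapping cylinder of
\[
V\longleftarrow\Sigma^{(1)}\longrightarrow\Gamma.
\]
For $K\neq1$, the fixed set $Y^K$ is obtained by joining $V^K$ to $\Gamma^K$ along $\Sigma^K$.

\begin{Proposition}\label{Smith}
There is a faithful orthogonal representation $W$ of $H$, of dimension $4$ and determinant $\ep$, such that for each subgroup $K\ne1$ the space $Y^K$ has the mod $p$ homology of the unit sphere of $W^K$.
\end{Proposition}

\begin{proof}
Take coefficients in $\F_p$. The map $H_1(\Sigma)\to H_1(V)\oplus H_1(\Gamma)$ is bijective. By the Mayer--Vietoris sequence, the reduced homology of $Y$ is concentrated in degree two, where it is $C_2(\Sigma)/\langle[\Sigma]\rangle$. The suspension $SY$ is simply connected. By Serre's form of the Hurewicz theorem, every class in $H_3(SY)$ is spherical. The triangles of $\Sigma$ are permuted freely. For each orbit of triangles, attach to $SY$ a free orbit of $4$-cells along the corresponding classes. The result is a finite $H$-complex with the mod $p$ homology of $\Sp^4$, whose fixed sets for $K\ne1$ are the suspensions $SY^K$.

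Dotzel and Hamrick \cite{DH} proved that, for an action of a finite $p$-group on a finite complex which is a mod $p$ homology sphere, there is an orthogonal representation whose unit sphere has fixed sets with the same mod $p$ homology, for all subgroups. Our complex has fixed points, so this representation is ${\mathbb R}\oplus W$ with $\dim W=4$. Since $\dim Y^K\le2$ for $K\neq1$, the representation $W$ is faithful.

Finally, for $h\neq1$, the Lefschetz formula on $V$, $\Gamma$ and $\Sigma$ gives $\chi(Y^h)=1-\ep(h)$. So $\dim W^h$ is even exactly when $\ep(h)=1$, which means that $\det h=\ep(h)$.
\end{proof}

We shall also need a lifting lemma. Its proof is a successive approximation of the kind used for Demushkin groups \cite{Lab}.

\begin{Lemma}\label{lift}
Let $E^+$ be a free pro-$p$ group of finite rank, $R$ a closed normal subgroup contained in its Frattini subgroup, and $w\colon E^+/R\to\{\pm1\}$ a continuous character. Let $S$ be a closed surface and $\psi\colon\pi_1(S)\to E^+/R$ a homomorphism with dense image, such that $w\circ\psi$ is the orientation character. If $\psi_*[S]=0$ in the twisted homology group $H_2(E^+/R;\Z_p^w)$, then $\psi$ lifts to $E^+$.
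\end{Lemma}

\begin{proof}
Use the standard presentation of $\pi_1(S)$, whose relator $r$ is a product of commutators or a product of squares. Lift the images of the generators to elements $g_i\in E^+$. Any such lifts generate $E^+$. Choose closed normal subgroups $R=U_0\supset U_1\supset\cdots$ of $E^+$, with successive indices $p$ and trivial intersection. Let $B_n$ be the closed normal subgroup generated by the elements $gug^{-1}u^{-w(g)}$ with $g\in E^+$ and $u\in U_n$. Then $B_n\subset U_{n+1}$. The five-term exact sequence embeds $H_2(E^+/R;\Z_p^w)$ in $R/B_0$ and sends $\psi_*[S]$ to $r(g_1,g_2,\dots)$. So this element lies in $B_0$.

Suppose that $r(g_1,g_2,\dots)\in B_n$. Let $u$ generate $U_n/U_{n+1}$, and put $v_i=g_iug_i^{-1}u^{-w(g_i)}$. We calculate modulo $B_{n+1}$. Each $g\in E^+$ conjugates the elements of $U_{n+1}$ to their $w(g)$th powers. In particular the $v_i$ commute with $R$, and they generate $B_n/B_{n+1}$.

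Replace $g_i$ by $u^tg_i$. In the orientable case this multiplies the relator by $v_j^{\pm t}$, where $g_j$ is the partner of $g_i$ in its commutator. In the nonorientable case it multiplies the relator by $v_i^t$. So we can change the lifts by elements of $U_n$ to bring the relator into $B_{n+1}$. These successive lifts converge to lifts which satisfy the relation.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{groups}]
Combine Propositions \ref{dual} and \ref{Smith}.
\end{proof}

From now on $H$ is a nontrivial cyclic $p$-group acting on $V$, with generator $\sigma$ and with a dual graph $(\Gamma,\kappa)$. We denote its subgroup of order $p$ by $K_1$. A point is singular exactly when it is fixed by $K_1$. We say that $\Lambda_\kappa$ is {\it integral} if it is the completion of a Lagrangian over $\Z$. Our aim is to find a linear embedding $g$ for which the difference $\theta$ of $\Lambda_\kappa$ and $\Lambda_g$ is zero. We write $\lambda$ and $\lambda'$ for the corresponding sections.

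\begin{Lemma}\label{free}
Suppose that $H$ acts freely on $\Sigma$ and that $K_1$ preserves the orientation. Then for every $n\geq1$ there is a linear embedding with $\theta\equiv0\pmod{p^n}$. If $\Lambda_\kappa$ is integral, there is one with $\theta=0$.
\end{Lemma}

\begin{proof}
In this proof, ``zero'' means zero modulo $p^n$ for the first assertion and exactly zero for the second.

The space $Y^{K_1}$ is the disjoint union of $V^{K_1}$ and $\Gamma^{K_1}$. By Proposition \ref{Smith} it is empty or a mod $p$ homology circle. So either $H$ acts freely on $V$, or the singular set of $V$ is one circle and $H$ acts freely on $\Gamma$. In the second case let $U$ be an invariant solid torus around that circle. In the first case let $U$ be an invariant solid torus around the preimage of a cycle of $G/H$ whose monodromy generates $H$. After handle slides in the quotient, $V$ is the boundary connected sum of $U$ and free orbits of solid tori. So $Z$ has a basis consisting of the core $z$ of $U$ and the cores $hx_i$ ($h\in H$) of the other solid tori, and $H_1(\partial U)$ is a direct summand of the $H$-module $H_1(\Sigma)$.

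In suitable coordinates $(t,\zeta)\in({\mathbb R}/2\pi\Z)\times D^2$, the generator $\sigma$ acts on $U$ in one of the following ways:

\noindent(a) $(t,\zeta)\mapsto(t+a,e^{ib}\zeta)$, if $\ep(\sigma)=1$;

\noindent(b) $(t,\zeta)\mapsto(t+a,\bar\zeta)$, if $\ep(\sigma)=-1$ and the action is free;

\noindent(c) $(t,\zeta)\mapsto(-t,e^{i(b+mt)}\zeta)$ with $m\in\{0,1\}$, otherwise.

\noindent In case (c), $\sigma$ reflects the core because $Y^\sigma$ is a homology $0$-sphere, and $m$ records whether the rotations at the two fixed points agree. If $m=1$, then $\sigma$ fixes the meridian $\mu$ of $U$ and sends a longitude $\ell$ to $\mu-\ell$. The component $\ell+c\mu$ of $\lambda z$ in $H_1(\partial U;\Z_2)$ is negated by $\sigma$, which gives $2c=-1$. This is impossible, so $m=0$.

Hence the action on $U$ extends to an orthogonal action on $\Sp^3$ in which $z$ is a great circle. In case (a) this remains true after any number of full twists of $U$, so we can make $\theta(z,z)$ zero. In the other cases $\theta(z,z)=0$ by (\ref{inv}). Embed the remaining solid tori equivariantly, by general position. We can let $x_i$ link $z$ any number of times, so we can make all $\theta(z,hx_i)$ zero.

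Equivariant twists and crossing changes among the tori $hx_i$ now allow us to adjust the numbers $\theta(x_i,hx_j)$ arbitrarily, subject to symmetry and (\ref{inv}), with one exception. If $p=2$ and $\tau$ generates $K_1$, then $\theta(x_i,\tau x_i)$ changes only by even amounts. If $\tau$ has a fixed circle in $X_g$, we push the orbit of $x_i$ across this circle, which changes $\theta(x_i,\tau x_i)$ by an odd number. It remains to show that $\theta(x_i,\tau x_i)$ is even when $\tau$ acts freely on $X_g$.

In this situation $\tau$ acts freely on $\Gamma$. We know this already if $V$ has a singular circle. Otherwise $\tau$ acts on $\Sp^3$ as the antipodal map. Take a $\tau$-invariant longitude $y=(1+\tau)\gamma$ of $U$, where $\gamma$ is a path from a vertex $v$ to $\tau v$. It has odd linking number with $z$. Suppose that $\tau$ fixes a vertex of $\Gamma$, and let $\delta$ be a path from this vertex to $\kappa v$. Then $c=\delta+\kappa\gamma-\tau\delta$ is a cycle and $\kappa y=(1+\tau)c$. So $y-\lambda z\in(1+\tau)(M\otimes\Z_2)$, and this element pairs evenly with $z$. Since $\theta(z,z)$ is even, $y$ links $z$ evenly, a contradiction.

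For a mod $2$ cycle $y$ in $\Sigma$ transverse to $\tau y$, let $\nu(y)\in\F_2$ be the number of $\tau$-orbits in $y\cap\tau y$; compare \cite{BL}. Push the real line bundle dual to $y$ forward to a plane bundle over $\Sigma/\tau$. Then $\nu(y)$ is its second Stiefel--Whitney number. So $\nu$ depends only on the homology class, and
\[
\nu(y+y')=\nu(y)+\nu(y')+y\cdot\tau y'.
\]
For $y\in\Lambda_g$ the plane bundle extends over $X_g/\tau$, so $\nu(y)=0$. For $y\in\Lambda_\kappa$ its holonomy, which lies in a dihedral group of order $8$, factors through the free pro-$2$ group $\hat\pi_1(\Gamma/\tau)$. So again $\nu(y)=0$.

The element $y_i=\lambda x_i-\lambda'x_i$ of $M\otimes\Z_2$ pairs evenly with $z$. Modulo $2$ it is therefore a sum of meridians of the tori $hx_j$. These meridians are disjoint and are permuted freely, so $\nu(y_i)=0$. Consequently
\[
0=\nu(\lambda x_i)=\nu(\lambda'x_i)+\nu(y_i)+y_i\cdot\tau\lambda'x_i=\theta(x_i,\tau x_i)\pmod 2.\qedhere
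\]
\end{proof}

\begin{Lemma}\label{axis}
Suppose that $K_1$ preserves the orientation and has a fixed point on $\Sigma$. If $\Lambda_\kappa$ is integral, then there is a linear embedding with $\theta=0$.
\end{Lemma}

\begin{proof}
We shall enlarge $V$ so that Lemma \ref{free} applies.

{\it Step 1: the singular set.} An orientation-reversing element of $H$ is a generator, and has order at least four. So it has no fixed point on $\Sigma$, and $\Sigma$ has only finitely many singular points.

Let $J\neq1$ be an orientation-preserving subgroup which fixes all of them. The {\it local generator} at a singular point is the element of $J$ which rotates $\Sigma$ there by $2\pi/|J|$. Let $Q$ be a component of $\Gamma^{K_1}$ which receives a singular point under $\kappa$. We claim that
\begin{equation}\label{rot}
\text{the local generators at the points sent to $Q$ have product $1$.}
\end{equation}
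Indeed, in the graph of groups $\Gamma/J$ the edge groups are trivial outside the singular set. So its fundamental group has a homomorphism to $J$ which is the natural projection on the stabilizers over $Q$ and is trivial on the other stabilizers. Applying it to the defining relation of the orbifold group of $\Sigma/J$ gives (\ref{rot}).

By Proposition \ref{Smith}, $Y^{K_1}$ is a connected graph with first Betti number one. So $V^{K_1}$ consists of arcs, and every component of $\Gamma^{K_1}$ receives an end of one of them. By (\ref{rot}) with $J=K_1$, it receives at least two ends. It follows that each component is a tree receiving exactly two ends, and that these trees join the arcs in a single cycle.

Let $K$ be the largest orientation-preserving subgroup with $Y^K\ne\emptyset$. Then $Y^K$ is a homology circle in $Y^{K_1}$, so it contains this cycle. Hence $K$ is the stabilizer of every singular point of $\Sigma$. Collapse each component of $\Gamma^{K_1}$ to a vertex, which we call a {\it gap}. The result is again a dual graph with the same Lagrangian, and its edges are permuted freely.

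The stabilizer of a gap contains $K$ and permutes its two points in $\Sigma$. If it is larger than $K$, it contains an orientation-reversing element. In that case it equals $H$ and exchanges the two points, and we call the gap {\it polar}. By (\ref{rot}) with $J=K$, the group $K$ rotates $\Sigma$ by opposite angles at the two points of each gap.

{\it Step 2: filling the gaps.} For each gap, attach a $1$-handle to $V$ along small disks around its two points. By Step 1 we can do this equivariantly, with $K$ rotating each handle about its core. On the handle of a polar gap, $\sigma$ acts by reflecting the core and rotating the disk. There are two choices for this rotation, which differ by $\pi$. Let $V^+$ be the resulting handlebody. Then $H$ acts freely on $\Sigma^+=\partial V^+$.

Let $\Sigma^\circ$ be $\Sigma$ minus the disks. The closed surface $S=\Sigma^+/H$ is obtained from $\Sigma^\circ/H$ by attaching an annulus for each orbit of nonpolar gaps and a M\"obius band for each polar gap. Sending each new tube to its gap, we obtain a homomorphism $\psi\colon\pi_1(S)\to E$ with dense image.

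The group $E$ is the free pro-$p$ product of a free group and cyclic groups $C_j$, one for each orbit of gaps. Let $\Gamma^+$ be obtained from $\Gamma$ by replacing each gap with a circle, on which its stabilizer acts freely by rotations. Then $E^+=\hat\pi_1(\Gamma^+/H)$ is obtained from $E$ by replacing each $C_j$ with a group $\langle t_j\rangle\cong\Z_p$. The kernel $R$ of $E^+\to E$ is normally generated by the elements $t_j^{|C_j|}$.

We have $H_2(E;\Z_p^\ep)=\bigoplus_jH_2(C_j;\Z_p^\ep)$. The summand is zero for a nonpolar gap and $\Z/2$ for a polar gap. The two choices for a polar handle change $\psi_*[S]$ by the class of the Klein bottle formed by the two M\"obius bands. Its group is $\langle s,s'\mid s^2=s'^2\rangle$. The images of $s$ and $s'$ lift to $t_j^b$ and $t_j^{b+|H|/2}$ for some odd $b$, so the relator lifts to $t_j^{\pm|H|}$. By the five-term sequence, this class generates the summand. We can therefore choose the polar handles so that $\psi_*[S]=0$.

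By Lemma \ref{lift}, $\psi$ lifts to $\psi^+\colon\pi_1(S)\to E^+$. This defines an equivariant pro-$p$ map $\kappa^+\colon\Sigma^+\to\Gamma^+$. We check that it is a dual graph for $V^+$. The core curve of the $j$th annulus or M\"obius band goes under $\psi$ to a generator of a conjugate of $C_j$. Its $|C_j|$th power is the meridian of a new handle. Under $\psi^+$ this meridian goes to a unit power of $t_j^{|C_j|}$, modulo $R^p[R,E^+]$. So the new meridians normally generate $R$. Together with the old meridians, they therefore generate $H_1(\Gamma^+;\Z_p)$. The genus of $V$ and the first Betti number of $\Gamma$ have both increased by the number of gaps, so property (2) holds.

{\it Step 3: conclusion.} By Lemma \ref{free}, there is a linear embedding of $V^+$ whose Lagrangian differs from $\Lambda_{\kappa^+}$ by a form divisible by $|H|$. Let $g$ be its restriction to $V$. On $H_1(\Sigma^\circ)$, the map $\kappa^+_*$ reduces to $\kappa_*$ modulo the new meridians, and the same holds for the maps to the homology of the two exteriors. Hence $\theta$ is the restriction of that form to $Z$. So $\theta/|H|$ is integral, and $\theta=N(\theta/|H|)$ by (\ref{inv}). The singular edges of $G$ form a forest, and the nonsingular part of $\Sp^3$ is connected. Lemma \ref{moves} completes the proof.
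\end{proof}

\begin{Lemma}\label{mirror}
Suppose that $H$ has order two and reverses the orientation. If $\Lambda_\kappa$ is integral, then there is a linear embedding with $\theta=0$.
\end{Lemma}

\begin{proof}
Put $P=V^\sigma$ and $Q=\Gamma^\sigma$.

Suppose first that $\Sigma^\sigma$ is empty. Then $P$ is finite and $Y^\sigma$ is the disjoint union of $P$ and $Q$. By Proposition \ref{Smith} it is a homology $0$-sphere, so $P$ has at most two points. Hence $V$ has a linear embedding with $\sigma$ acting as ${\rm diag}(-1,-1,-1,1)$. Collapsing a maximal invariant forest, we see that $Z$ has a basis consisting of pairs $x_i,\sigma x_i$ and at most one element $z$ with $\sigma z=\pm z$. By (\ref{inv}) we have $\theta(z,z)=\theta(x_i,\sigma x_i)=0$. The other unordered pairs of basis elements are permuted freely, up to sign. So $\theta=N\beta$ for a symmetric form $\beta$, and Lemma \ref{moves} applies.

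Now suppose that $\Sigma^\sigma=\partial P$ is a nonempty union of circles.

{\it Step 1: the mirror.} Choose one triangle of $\Sigma$ from each orbit. Modulo $2$, the boundary of their sum has the form $\partial P+(1+\sigma)b$. So $\kappa(\partial P)\equiv(1+\sigma)\kappa b$. The left side is supported in $Q$, and the right side has even coefficients on $Q$. Hence $\kappa(\partial P)\equiv0$. As $\partial P$ also bounds modulo $2$ in $V$, we have $H_2(Y^\sigma;\F_2)\ne0$, and $\partial P$ is null-homologous modulo $2$ in $\Sigma$. It follows that $P$ separates $V$ into two parts $V_+$ and $V_-$, which are exchanged by $\sigma$. Put $\Sigma_+=\Sigma\cap V_+$.

By Proposition \ref{Smith}, $Y^\sigma$ is a mod $2$ homology $2$-sphere. Consider the graph whose vertices are the components of $P$ and of $Q$, and whose edges are the circles of $\partial P$. The Mayer--Vietoris sequence shows that this graph is a tree, and that $H_1(\partial P;\F_2)\to H_1(P;\F_2)$ is onto. So the components of $P$ are planar. Orient $P$ as a part of $\partial V_+$. For each component $Q_j$ of $Q$, attach to $P$ a planar surface along the circles sent to $Q_j$, respecting orientations. The result is a $2$-sphere, which we identify with the equator of $\Sp^3$. Extend the inclusion of $P$ to an embedding of $V_+$ in one hemisphere, and reflect. This gives a linear embedding $g$.

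Let $\xi_j$ be the sum of the circles sent to $Q_j$, oriented as parts of $\partial\Sigma_+$. We have $\sum_j\kappa\xi_j=\kappa(\partial\Sigma_+)=0$ over $\Z_2$, and the terms have disjoint supports. So $\xi_j\in\Lambda_\kappa$. Also $\xi_j\in\Lambda_g$, because it bounds the attached planar surface. The classes $\xi_j$ generate $H_1(P)$. Therefore
\begin{equation}\label{P}
\theta(x,y)=0\qquad\text{for }x\in H_1(P),\ y\in Z.
\end{equation}

{\it Step 2: cycles on opposite sides.} We claim that
\begin{equation}\label{sides}
\theta(\sigma x,y)=0\qquad\text{for }x,y\in H_1(V_+).
\end{equation}
We use coefficients in $\Q_2$. Let $u\in H_1(\Sigma_+)$ satisfy $(1+\sigma)u\in\Lambda_\kappa$. The Poincar\'e dual of $(1+\sigma)u$ is the pullback of a cocycle on $\Gamma$ which is negated by $\sigma$. Such a cocycle vanishes on $Q$. So the dual of $u$ in $H^1(\Sigma_+,\partial\Sigma_+)$ is pulled back under the pro-$2$ map $\Sigma_+/\partial\Sigma_+\to\Gamma/Q$. Cup products of such classes vanish. Hence any two such elements $u$ have intersection number zero.

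For $x\in H_1(V_+)$, the class $\lambda'x$ is represented in $\Sigma_+$, because the part of $X_g$ in the hemisphere has first homology generated by meridians in $\Sigma_+$. The element $(\lambda-\lambda')(x+\sigma x)$ of $M\otimes\Q_2$ is invariant. The meridians of fixed edges are reversed by $\sigma$, so this element equals $(1+\sigma)m(x)$ for a combination $m(x)$ of meridians in $\Sigma_+$. Then $u(x)=\lambda'x+m(x)$ satisfies $(1+\sigma)u(x)\in\Lambda_\kappa$. For $y\in H_1(V_+)$ we have $m(x)\cdot\lambda'y=\theta(x+\sigma x,y)$. Therefore
\[
0=u(x)\cdot u(y)=\theta(x+\sigma x,y)-\theta(y+\sigma y,x)=2\,\theta(\sigma x,y),
\]
where the last equality uses (\ref{inv}). This proves (\ref{sides}).

{\it Step 3: conclusion.} Write $H_1(V_+,P)=A_0\oplus A_1$, where $A_0$ is the image of $H_1(V_+)$. By (\ref{P}), $\theta$ is defined on the quotient of $Z$ by the image of $H_1(P)$. This quotient is
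\[
A_0\oplus\sigma A_0\oplus(1-\sigma)A_1.
\]
The form $\theta$ vanishes on $A_0\times\sigma A_0$ by (\ref{sides}), and on the last summand by (\ref{inv}). Define a symmetric form $\beta$ on $H_1(V_+,P)$ by
\[
\beta(a_0,a_0')=\theta(a_0,a_0'),\quad\beta(a_0,a_1)=\theta(a_0,(1-\sigma)a_1),\quad\beta(a_1,a_1')=0,
\]
for $a_i,a_i'\in A_i$, and pull it back to $Z$. Then $\theta=N\beta$. Let ${\mathcal E}$ be the set of nonsingular edges in $V_+$. Since $H_1(V_+,P)$ is a direct summand of $\Z^{\mathcal E}$, Lemma \ref{moves} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be $s$-symmetric up to concordance, with $s\neq1$, and let $H=\langle s\rangle$ act on $V$ as in Section 3. By Proposition \ref{dual}, there is a dual graph with $\Lambda_\kappa=\Lambda_f\otimes\Z_p$. If $K_1$ reverses the orientation, then $H=K_1$ and Lemma \ref{mirror} applies. Otherwise Lemma \ref{free} or Lemma \ref{axis} applies. In each case there is a linear embedding $g$ of $V$ with $\Lambda_g=\Lambda_f$. Its restriction to $G$ is linearly $s$-symmetric, and it is homologous to $f$ by Lemma \ref{homologous}.
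\end{proof}

\begin{proof}[Proof of Corollary \ref{achiral}]
If $(\sigma,-1)\in{\rm CS}(f)$, then some odd power of it has order a power of two. Apply Theorem \ref{main} to this power.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Simon}]
The examples in \cite{NT} realize all the listed values, so only the restrictions need proof. Concordant embeddings are homologous \cite{T94}, and so they have the same Simon invariant.

Suppose that $(\sigma,\ep)\in{\rm CS}(f)$ with $\sigma$ a transposition. Then ${\mathcal L}(f\circ\sigma)=-{\mathcal L}(f)\neq0$ by \cite[Remark 3.3]{NT}, so $\ep=-1$. By the proof of Theorem \ref{main}, $f$ is homologous to an embedding on which $\sigma$ is induced by an orientation-reversing orthogonal involution. This involution fixes at least three points, so it is the reflection in a great sphere. For such embeddings a direct count of crossings gives ${\mathcal L}=\pm1$ \cite[\S4]{NT}.

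If $\sigma$ is a $3$-cycle, then $(\sigma,1)=(\sigma,\ep)^4$ belongs to ${\rm CS}(f)$. So $f$ is homologous to a $(\sigma,1)$-symmetric embedding, and the elementary argument of \cite[\S4]{NT} gives ${\mathcal L}(f)\equiv\pm1\pmod6$.
\end{proof}

\begin{Remark}\label{last}
{\rm
(1) Theorem \ref{groups} fails if concordance is replaced by homology. Let a group $H$ of odd order act freely on a $3$-connected graph, for instance $(\Z/3)^3$ on $K_{27}$. Thicken the graph to an invariant oriented surface with intersection form $\omega$, and choose an integral form $b$ with $b-b^{T}=\omega$. Then
\[
\sum_{h\in H}h^*b-\tfrac12(|H|-1)\,\omega
\]
is an invariant form with the same property. It is the Seifert form of an embedding $f$, and $f\circ h$ is homologous to $f$ for every $h\in H$ by Lemma \ref{homologous}.

\noindent
(2) Our arguments use only the homology of the exteriors. They apply equally to embeddings in homology spheres and concordances in homology cobordisms, and again produce a linear embedding in $\Sp^3$ with the same Lagrangian. In that generality the prime power hypothesis is necessary. The subgroup of order $30$ of the circle action on the Brieskorn sphere $\Sigma(2,3,5)$ has three disjoint singular circles, while a cyclic subgroup of $SO(4)$ has at most two. So its action on the $1$-skeleton of a fine invariant triangulation cannot be made linear.

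\noindent
(3) We do not know whether the prime power hypothesis in Theorem \ref{main} can be removed for concordances in $\Sp^3\times[0,1]$. Nor do we know whether an embedding which is $s$-symmetric up to concordance is always concordant to an $s$-symmetric one.
}
\end{Remark}

\end{document}
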